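\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{Curvature spheres, Lie sphere invariants and the stationary
modified Veselov-Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Up to Lie sphere transformations, a generic surface in 3-space is determined
by a quadratic form and the conformal class of a cubic form. If the surface is
diagonally-cyclidic, its Lie sphere density solves the stationary modified
Veselov-Novikov equation. We give a short proof of these results of Blaschke and
Ferapontov. Both follow from two small tables of scalar products of derivatives
of the curvature spheres. The third-order equation, previously obtained by
computer elimination or as a compatibility condition of an adapted frame,
turns out to express the orthogonality of two vectors.
\end{abstract}

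\section{Introduction}

The geometry of oriented spheres was created by Lie \cite{Lie}, and its theory
of surfaces was worked out in Blaschke's lectures \cite{Bla}. A modern
introduction is \cite{Cecil}. Ferapontov \cite{Fer97} connected this theory
with the Davey-Stewartson hierarchy. The purpose of this note is to give a
short proof of the two main results of \cite{Fer97} on surfaces.

Consider a smooth oriented surface $M^2\subset E^3$ without umbilics, with
curvature line coordinates $x,y$ ranging over a rectangle. Denote its principal
curvatures by $k^1,k^2$ and its metric by $h_1^2dx^2+h_2^2dy^2$. Subscripts
$x,y$ stand for derivatives. The first result (Theorem 1 of \cite{Fer97}) says
that the quadratic form
\begin{equation}\label{quad}
\frac{k^1_xk^2_y}{(k^1-k^2)^2}\,dx\,dy
\end{equation}
and the conformal class of the cubic form
\begin{equation}\label{cub}
k^1_xh_1^2\,dx^3+k^2_yh_2^2\,dy^3
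\end{equation}
determine a generic surface up to a Lie sphere transformation. The second
concerns diagonally-cyclidic surfaces, on which $x,y$ can be chosen so that
\eqref{cub} is a multiple of $dx^3+dy^3$. In such coordinates \eqref{quad} takes
the form $U^2dx\,dy$, and the density $U$ solves the stationary modified
Veselov-Novikov (mVN) equation
\begin{equation}\label{mVN}
\begin{gathered}
U_{xxx}+3VU_x+\tfrac32V_xU=U_{yyy}+3WU_y+\tfrac32W_yU,\\
W_x=(U^2)_y,\qquad V_y=(U^2)_x .
\end{gathered}
\end{equation}

In \cite{Fer97} the first result is deduced from Blaschke's theorem
\cite[\S 85]{Bla}, and the second is obtained by an elimination carried out on
a computer. A uniform treatment followed in \cite{Fer00}. There the curvature
spheres are completed to an adapted frame of six vectors, its equations of
motion are derived, and the compatibility conditions of the resulting pair of
$6\times6$ matrices are computed. The same conditions arise from the complex
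linear system of rank four in \cite{Fer02}, whose link with surfaces again
passes through this frame. Musso and Nicolodi \cite{MN} obtain a canonical
frame by Cartan's method of successive reductions.

The proof below needs no adapted frame and no matrix compatibility condition.
Its starting point is known. The normalized curvature spheres of sect.~2 are
those of \cite{Fer00}. The orthogonal splitting of $\mathbb R^{4,2}$ which they
generate is due to Blaschke, and Burstall and Hertrich-Jeromin
\cite[sect.~3]{BHJ} verify it by differentiating scalar products. What we add
is that one further differentiation already gives the Gauss-Codazzi equations,
through the identity \eqref{key} in sect.~3. The two theorems are read off in
sect.~4 and~5. The Appendix, which their proofs do not use, shows that our
genericity assumption holds for an open dense set of 7-jets of surfaces.

We take for granted only Lie's model of oriented spheres and the Euclidean
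equations of Rodrigues and Peterson-Codazzi.

\section{Curvature spheres and the invariant forms}

Let $\mathbb R^{4,2}$ be the space of vectors $(\xi,\eta,\vec v,\zeta)$,
$\vec v\in E^3$, with the scalar square $\vec v^{\,2}-2\xi\eta-\zeta^2$. In
Lie's model \cite{Cecil} oriented spheres are null lines, contact elements are
null 2-planes, and the Lie sphere group is $O(4,2)/\{\pm1\}$. The contact
element of $M^2$ at the point $\vec r$ with unit normal $\vec n$ is spanned by
$$
P=(1,\ \tfrac12\vec r^{\,2},\ \vec r,\ 0),\qquad
T=(0,\ \vec r\cdot\vec n,\ \vec n,\ 1).
$$
The vectors $P_x,P_y$ are orthogonal to this plane and have squares
$h_1^2,h_2^2$. The Rodrigues equations give $T_x=-k^1P_x$, $T_y=-k^2P_y$, and
the Peterson-Codazzi equations can be written as
$$
\bigl((k^1-k^2)h_2\bigr)_x=k^1_xh_2,\qquad
\bigl((k^2-k^1)h_1\bigr)_y=k^2_yh_1 .
$$
We represent the two curvature spheres by
$$
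A=\frac{T+k^1P}{(k^1-k^2)h_2},\qquad B=\frac{T+k^2P}{(k^2-k^1)h_1}.
$$
They span the contact element. Modulo $P,T$ we have $A_y\equiv P_y/h_2$ and
$B_x\equiv P_x/h_1$, so that
\begin{equation}\label{norm}
(A,A)=(A,B)=(B,B)=0,\qquad (A_y,A_y)=(B_x,B_x)=1 .
\end{equation}
Furthermore,
$$
A_x=\frac{k^1_x}{(k^1-k^2)h_2}\left(P-\frac{T+k^1P}{k^1-k^2}\right),
$$
and the bracket equals $h_1B$. Together with the symmetric formula for $B_y$
this gives
\begin{equation}\label{dirac}
A_x=pB,\qquad B_y=qA,
\end{equation}
where
$$
p=\frac{k^1_x\,h_1}{(k^1-k^2)h_2},\qquad
q=\frac{k^2_y\,h_2}{(k^2-k^1)h_1}.
$$
The form \eqref{quad}, and the form \eqref{cub} divided by
$(k^1-k^2)h_1h_2$, are therefore
\begin{equation}\label{forms}
-pq\,dx\,dy\qquad\text{and}\qquad p\,dx^3-q\,dy^3 .
\end{equation}

{\bf Remark.} Lie sphere transformations preserve curvature lines and
curvature spheres, and \eqref{norm} fixes $A$ and $B$ up to their signs. Hence
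$p,q$ are preserved up to a common sign, which proves the invariance of
\eqref{quad} and of the conformal class of \eqref{cub}.

\section{Scalar products and the Gauss-Codazzi equations}

This section uses only \eqref{norm} and \eqref{dirac}. Put
$$
A_i=\partial_y^iA,\qquad B_j=\partial_x^jB,\qquad
\alpha=(A_2,A_2),\qquad \beta=(B_2,B_2).
$$
Every formula has a mirror image under the interchange
$(A,x,p,\alpha)\leftrightarrow(B,y,q,\beta)$. We claim that the scalar products
are as follows:
\begin{equation}\label{tables}
\begin{array}{c|cccc}
 & A_0&A_1&A_2&A_3\\ \hline
A_0&0&0&-1&0\\
A_1&0&1&0&-\alpha\\
A_2&-1&0&\alpha&\frac12\alpha_y
\end{array}
\qquad
\begin{array}{c|cccc}
 & B_0&B_1&B_2&B_3\\ \hline
A_0&0&0&0&p\\
A_1&0&0&0&p_y\\
A_2&0&0&0&p_{yy}\\
A_3&q&q_x&q_{xx}&p_{yyy}+q_{xxx}
\end{array}
\end{equation}
The left table comes from differentiating $(A,A)=0$, $(A_1,A_1)=1$ and
$(A_2,A_2)=\alpha$ with respect to $y$. The first row of the right table comes
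from $(A,B)=0$ and
$$
(A,B_{j+1})=(A,B_j)_x-p\,(B,B_j).
$$
For the other rows note that, by \eqref{dirac}, the vector
$\partial_yB_j=\partial_x^j(qA)$ equals $(\partial_x^jq)A$ plus a combination of
$B_0,\dots,B_{j-1}$. So, whenever the row of $A_i$ begins with three zeros, the
next row is
$$
(A_{i+1},B_j)=(A_i,B_j)_y-(A_i,A)\,\partial_x^jq,\qquad 0\le j\le3 .
$$
Since $(A_i,A)=0,0,-1$ for $i=0,1,2$, this fills in the table.

The triples $A_0,A_1,A_2$ and $B_0,B_1,B_2$ are orthogonal to each other, and
each has Gram determinant $-1$. Thus together they form a basis of
$\mathbb R^{4,2}$, and each spans the orthogonal complement of the other.
Introduce the operators
$$
L=\partial_y^3+\alpha\,\partial_y+\tfrac12\alpha_y,\qquad
N=\partial_x^3+\beta\,\partial_x+\tfrac12\beta_x .
$$
By the left table, $LA=A_3+\alpha A_1+\frac12\alpha_yA_0$ is orthogonal to the
first triple, and so lies in the span of the second. Likewise $NB$ lies in the
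span of the first. Hence $(LA,NB)=0$. On the other hand, the right table gives
\begin{equation}\label{key}
(LA,NB)=Lp+Nq .
\end{equation}
We conclude that
\begin{equation}\label{GC1}
p_{yyy}+\alpha p_y+\tfrac12\alpha_yp\;+\;q_{xxx}+\beta q_x+\tfrac12\beta_xq=0 .
\end{equation}
Finally, take the scalar product of
$$
\partial_xA_2=(pB)_{yy}=p_{yy}B+(2qp_y+pq_y)A+pqA_1
$$
with $2A_2$. The result and its mirror image are
\begin{equation}\label{GC2}
\alpha_x=-2(2qp_y+pq_y),\qquad \beta_y=-2(2pq_x+qp_x).
\end{equation}

{\bf Remark.} Equations \eqref{GC1}, \eqref{GC2} are the Gauss-Codazzi
equations of \cite{Fer00,Fer02}; the potentials of \cite{Fer02} are
$-\alpha/2$ and $-\beta/2$. The operator $L$ is the classical symmetric square
of the Hill operator $\partial_y^2+\alpha/4$. Reading such a potential from a
normalized null vector is a familiar device in conformal geometry \cite{BPP}.

\section{Surfaces with the same invariant forms}

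We call $M^2$ {\it generic} if $pq$ vanishes nowhere and the linear equation
\begin{equation}\label{lin}
pa'+2p_ya+qb'+2q_xb=0
\end{equation}
for two functions of one variable, $a(y)$ and $b(x)$, has only the zero
solution.

Let $M^2$ be generic, and suppose that a diffeomorphism onto another surface
$\tilde M^2$ preserves \eqref{quad} and the conformal class of \eqref{cub}. The
null curves of \eqref{quad} are the curvature lines, so $x,y$ are curvature
line coordinates on $\tilde M^2$ as well. By \eqref{forms},
$(\tilde p,\tilde q)=\lambda(p,q)$ with $\lambda^2=1$, and $\lambda$ is constant
by continuity. Replacing $\tilde B$ by $\lambda\tilde B$, we may assume that the
pairs $A,B$ and $\tilde A,\tilde B$ satisfy \eqref{norm}, \eqref{dirac} with the
same $p,q$.

By \eqref{GC2}, the difference $a=\tilde\alpha-\alpha$ depends only on $y$, and
$b=\tilde\beta-\beta$ only on $x$. By \eqref{GC1} they solve \eqref{lin}. Hence
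$\tilde\alpha=\alpha$ and $\tilde\beta=\beta$.

Now expand the first derivatives of the basis $A_0,A_1,A_2,B_0,B_1,B_2$ in this
same basis. The coefficients are determined by the functions
$p,q,\alpha,\beta$. For $\partial_xA_i=\partial_y^i(pB)$ and
$\partial_yB_j=\partial_x^j(qA)$ this follows from \eqref{dirac}. The other
derivatives are either basis vectors or $A_3,B_3$, whose scalar products with
the basis are given by \eqref{tables} and its mirror image. So the bases of the
two surfaces have the same Gram matrix and satisfy the same linear ordinary
differential equations along every coordinate line. The map $G\in O(4,2)$ which
takes one basis to the other at a single point therefore does so at all points.
In particular $GA=\tilde A$ and $GB=\tilde B$, so $G$ takes the contact elements
of $M^2$ to those of $\tilde M^2$. We have proved

\medskip
{\bf Theorem 1.} {\it Let $M^2$ be generic. Every diffeomorphism of $M^2$ onto
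another surface which preserves the quadratic form \eqref{quad} and the
conformal class of the cubic form \eqref{cub} is induced by a Lie sphere
transformation.}
\medskip

{\bf Remark 1.} The exceptions are the classical ones. The condition $pq\ne0$
is needed already to define Blaschke's coframe, on which \cite{Fer97} relies.
Under this condition, the surfaces for which \eqref{lin} has a nonzero solution
are exactly the Lie-applicable surfaces, for which the conclusion is known to
fail \cite{Bla,Fer02,MN,Pember}.

{\bf Remark 2.} Any element of $O(4,2)$ inducing the diffeomorphism sends $A$
to $\pm\tilde A$, and $A$ determines the whole basis because $B=A_x/p$. So $G$
is unique up to sign. Local equivalences therefore agree on overlaps, and the
theorem extends to any connected surface covered by generic coordinate
rectangles.

\section{Diagonally-cyclidic surfaces and the mVN equation}

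Suppose that \eqref{cub} is a multiple of $dx^3+dy^3$. By \eqref{forms} this
means that $q=-p$. Put $U=p$, so that \eqref{quad} equals $U^2dx\,dy$, and write
$\alpha=3W$, $\beta=3V$. Then \eqref{GC1} is the first line of \eqref{mVN}.
Equations \eqref{GC2} become $3W_x=6UU_y$ and $3V_y=6UU_x$, which is the second
line. This proves

\medskip
{\bf Theorem 2.} {\it Let $M^2$ be diagonally-cyclidic, with curvature line
coordinates in which \eqref{cub} is a multiple of $dx^3+dy^3$. Then the density
$U=p$, for which
$$
U^2=\frac{k^1_xk^2_y}{(k^1-k^2)^2},
$$
solves the stationary mVN equation \eqref{mVN} with the potentials}
$$
V=\tfrac13(B_{xx},B_{xx}),\qquad W=\tfrac13(A_{yy},A_{yy}).
$$

{\bf Remark.} No genericity is assumed here. Since sect.~2 and~3 never divide
by $p$ or $q$, the density is also allowed to have zeros.

\section{Appendix. The genericity assumption}

We show that the assumption of Theorem 1 follows from one inequality at one
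point, and that this inequality holds for an open dense set of 7-jets of
surfaces. For another test, in terms of a linear connection of rank three,
see \cite{MN}.

Place the point at $x=y=0$ and denote the left side of \eqref{lin} by $E$. The
ten Taylor coefficients of $E$ of degree at most 3 are linear forms in the ten
Taylor coefficients $a_0,\dots,a_4,b_0,\dots,b_4$ of $a$ and $b$. Let $\Delta$
be their determinant. It is a homogeneous polynomial of degree 10 in the 4-jets
of $p,q$. Its vanishing does not depend on the choice of curvature line
coordinates. Indeed, in new coordinates $X(x),Y(y)$ the functions $p,q$ become
$pY'/(X')^2$, $qX'/(Y')^2$, up to a common sign, and if $a,b$ are replaced by
$a/(Y')^2$, $b/(X')^2$, then $E$ becomes $\pm E/(X'Y')^2$.

Suppose that $\Delta\ne0$. The unknowns $a_4,b_4$ enter only with the factors
$p(0)$, $q(0)$, so $pq\neq0$ on some rectangle about the origin. On any such
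rectangle a solution of \eqref{lin} has $a_0=b_0=b_1=0$. On the line $x=0$ the
equation then reads $(p^2a)_y=0$, which gives $a\equiv0$. After that it reads
$(q^2b)_x=0$, which gives $b\equiv0$. Thus the surface is generic.

Next write the surface as a graph over its tangent plane,
$$
z=f(u,v)=\tfrac12(\kappa_1u^2+\kappa_2v^2)+\dots,\qquad \kappa_1>\kappa_2,
$$
and fix the curvature line coordinates by $x=u$ on $v=0$ and $y=v$ on $u=0$. The
principal curvatures and directions are analytic functions of the 2-jet of $f$.
Hence the 5-jets of $k^1,k^2,x,y$ at the origin, and with them $\Delta$, are
analytic functions of the 7-jet of $f$. These 7-jets fill an open half-space,
so it remains to find one for which $\Delta\ne0$. Take
$$
f=\tfrac12\varepsilon u^2+\varepsilon^2\varphi,\qquad
\varphi=\frac{u^3-v^3}{6}+\frac{u^4v}{24}+\frac{u^5v^2-u^2v^5}{60}.
$$
The metric is $du^2+dv^2+O(\varepsilon^2)$, and the shape operator divided by
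$\varepsilon$ is
$$
\operatorname{diag}(1,0)+\varepsilon\operatorname{Hess}\varphi+O(\varepsilon^2).
$$
This matrix is analytic in $(u,v,\varepsilon)$ and has simple eigenvalues at
$\varepsilon=0$. Therefore, near the origin and together with all derivatives,
$$
k^1/\varepsilon=1+\varepsilon\varphi_{uu}+O(\varepsilon^2),\quad
k^2/\varepsilon=\varepsilon\varphi_{vv}+O(\varepsilon^2),\quad
(x,y)=(u,v)+O(\varepsilon).
$$
As $\varepsilon\to0$ we obtain
$$
p/\varepsilon\to\varphi_{uuu}=1+xy+x^2y^2,\qquad
q/\varepsilon\to-\varphi_{vvv}=1+x^2y^2,
$$
and $\varepsilon^{-10}\Delta$ tends to the determinant of this limiting pair.
For that pair, up to terms of degree at least 4,
$$
E=a'+b'+x(2a+ya')+4x^2y\,a+4xy^2\,b .
$$
The coefficients of $y,\ y^2,\ y^3,\ x^2,\ x^3,\ xy,\ x^2y,\ 1,\ x,\ xy^2$ are
$$
2a_2,\ \ 3a_3,\ \ 4a_4,\ \ 3b_3,\ \ 4b_4,\ \ 3a_1,\ \ 4a_0,\ \
a_1+b_1,\ \ 2a_0+2b_2,\ \ 4a_2+4b_0 .
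$$
Each form introduces one new unknown, so they are independent. Hence
$\Delta\ne0$ for small $\varepsilon>0$, and we have proved

\medskip
{\bf Proposition.} {\it The inequality $\Delta\ne0$ defines an open dense set
of 7-jets of surfaces. A surface whose 7-jet at some point lies in this set is
generic near that point.}

\section{Concluding remarks}

1. The argument of sect.~3 is equally valid over $\mathbb C$, and so covers the
projective case treated in \cite{Fer97,Fer99}. Let $r(x,y)\in\mathbb R^4$
represent a surface in asymptotic coordinates, with Wilczynski's normalization
$r_{xx}\equiv pr_y$, $r_{yy}\equiv qr_x$ modulo $r$. Then
$\det(r,r_x,r_y,r_{xy})$ is a nonzero constant. The bivectors $A=r\wedge r_x$
and $B=i\,r\wedge r_y$ satisfy \eqref{norm} for a constant multiple of the
Pl\"ucker product, and \eqref{dirac} with the coefficients $-ip,\ iq$. For
isothermally-asymptotic surfaces, where $p=q$, this gives \eqref{mVN} with
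$U=-ip$.

2. The statements on hypersurfaces of dimension $n\ge3$, which \cite{Fer97}
announces without proof, are not considered here.

\end{document}
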